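\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}

\title{On D-finiteness for consecutive patterns of length 5 and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study when the reciprocal of the exponential generating function for permutations avoiding a consecutive pattern is D-finite. We give a complete answer for a family which contains every non-overlapping pattern and more than 47\% of all patterns of any large length. In this family the reciprocal is D-finite exactly when the pattern begins or ends with an extreme entry, or is non-overlapping with end entries differing by one. The last case gives a closed form for the pattern 24153, and so disproves the conjecture of Beaton, Conway and Guttmann that no unsolved class of length 5 is D-finite. We prove their conjecture for eight of the other fifteen undecided classes of length 5.
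\end{abstract}

\section{Introduction}

A permutation contains $\sigma\in\mathcal S_m$ as a \emph{consecutive pattern} if some $m$ adjacent entries are in the same relative order as the entries of $\sigma$. Write $c_n(\sigma)$ for the number of permutations of length $n$ which do not, and put
\[C_\sigma(z)=\sum_{n\ge0}c_n(\sigma)\frac{z^n}{n!},\qquad \omega_\sigma(z)=\frac1{C_\sigma(z)}.\]
Patterns with the same $C_\sigma$ form a \emph{c-Wilf class}. Each class is closed under reversal and complementation. The standard way to solve a class is to find a linear differential equation for $\omega_\sigma$ with polynomial coefficients. The basic question, discussed in the survey of \citet{E15}, is for which $\sigma$ such an equation exists, that is, when $\omega_\sigma$ is \emph{D-finite}.

\citet{EN03,EN12} found equations for several families, including the non-overlapping patterns which begin with 1. \citet{KS} did so when every self-overlap involves the smallest entries at the start of the pattern. In the other direction, \citet{BCG} showed that $\omega_\sigma$ is not D-finite for $\sigma=1m23\ldots(m-1)$, which is one c-Wilf class of each length. For these patterns \citet{DFM} showed that the ordinary generating function of the clusters is even differentially transcendental.

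Of the twenty-five classes of length 5, eight were thus known to be D-finite and one was known not to be. After an unsuccessful search based on 70 series coefficients, \citet{BCG} conjectured that the other sixteen are not D-finite.

In Section~\ref{sec:sep} we decide the question for all \emph{separated} patterns, of any length. They make up more than 47\% of long patterns, and almost all of them turn out not to be D-finite. The exceptions include a new solvable family containing 24153, so the conjecture is false as stated.

The negative results come from a complete asymptotic expansion of $\omega_\sigma$ along a ray. As in \citet{FGS}, we show that no D-finite function has an expansion of this shape. Its leading term involves a value of the beta function, which for non-overlapping patterns already appears in the cluster asymptotics of \citet{LS}. Usually this value is transcendental. When it is not, we show that the expansion contains unbounded powers of a logarithm.

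In Section~\ref{sec:five} we return to length 5. Five of the sixteen undecided classes are separated, and we settle four more by means of functional equations. One of these arguments extends to an infinite family for which \citet{BCG} had a recurrence but no solution. Seven classes of length 5 remain open.

\section{Separated patterns of arbitrary length}\label{sec:sep}

Let $m\ge3$. A pattern $\sigma\in\mathcal S_m$ has an \emph{overlap of length} $k<m$ if its first $k$ and last $k$ entries are in the same relative order. After complementing we may suppose that $\sigma_1<\sigma_m$. We call $\sigma$, and its complement, \emph{separated} if there is no overlap of length 3 or more and $\sigma$ is of one of three types:
\begin{align*}
\text{non-overlapping:}\quad&\text{there is no overlap of length 2},\\
\text{ascending:}\quad&\sigma_1<\sigma_2<\sigma_{m-1}<\sigma_m,\\
\text{descending:}\quad&\sigma_2<\sigma_1<\sigma_m<\sigma_{m-1}.
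\end{align*}
Our main result is the following.

\begin{thm}\label{thm:main}
Let $\sigma\in\mathcal S_m$ be separated, with $\sigma_1<\sigma_m$. Then $\omega_\sigma$ is D-finite if and only if $\sigma_1=1$, or $\sigma_m=m$, or $\sigma$ is non-overlapping and $\sigma_m=\sigma_1+1$.
\end{thm}

The D-finite cases are a fraction $O(1/m)$ of $\mathcal S_m$. The next proposition therefore shows that $\omega_\sigma$ fails to be D-finite for more than 47\% of patterns of every large length.

\begin{prop}
For large $m$, the proportion of separated patterns in $\mathcal S_m$ exceeds $0.474$.
\end{prop}

\begin{proof}
The proportion of non-overlapping patterns tends to $0.3640\ldots$ \citep{Bona}. With probability $1/6$, a random $\sigma$ or its complement satisfies one of the two chains of inequalities above. It does so and has an overlap of length 3 with probability $22/720$, since the two end triples must then be monotone in the same direction. For $4\le k\le m/2$, it has overlaps of lengths 2 and $k$ with probability $1/(2\cdot k!)$.

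An overlap at shift $m-k$ implies one at every multiple of that shift below $m$. So an overlap of length $k>m/2$ gives one at a shift in $[m/4,m/2]$, which has probability at most $m/\lfloor m/4\rfloor!$. Finally $0.364+\frac16-\frac{22}{720}-\frac12\sum_{k\ge4}\frac1{k!}>0.474$.
\end{proof}

\subsection{A linear system for the clusters}

A \emph{$k$-cluster} is a permutation with $k\ge1$ marked occurrences of $\sigma$ which cover it, each overlapping the next. The cluster method of \citet{GJ} (see also \citealp{EN12}) gives
\[\omega_\sigma(z)=1-z-R(z),\]
where each $k$-cluster of length $n$ contributes $(-1)^kz^n/n!$ to $R$. Once the positions of the marked occurrences are fixed, the sum of $z^n/n!$ is the volume of the part of $[0,z]^n$ where the corresponding inequalities hold.

For a separated pattern put
\begin{gather*}
\alpha=\sigma_1-1,\qquad \beta=m-\sigma_m,\qquad d=\sigma_m-\sigma_1,\\
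i=|\sigma_2-\sigma_1|,\qquad j=|\sigma_m-\sigma_{m-1}|,\qquad h=i+j-1,\qquad c=\binom{i+j-2}{i-1}.
\end{gather*}
Let $I$ denote integration from $0$ to $x$. Let $X_a$ and $W_b$ denote multiplication by $x^a/a!$ and $(z-x)^b/b!$. We claim that
\begin{equation}\label{eq:R}
R(z)=-\sum_{k\ge0}(-1)^k\Big[I\,E_{\rm out}\,I^g\big((J_1+J_2)I^g\big)^kE_{\rm in}1\Big]_{x=z},
\end{equation}
where $J_1=E_{\rm in}E_{\rm out}$ and the other quantities are as follows.
\[
\begin{array}{l|cccc}
&g&E_{\rm in}&E_{\rm out}&J_2\\\hline
\text{non-overlapping}&d&X_\alpha&W_\beta&0\\
\text{descending}&d&X_\alpha&W_\beta&cW_{\beta-j}I^hX_{\alpha-i}\\
\text{ascending}&d-i-j&I^iX_\alpha&W_\beta I^j&cW_\beta I^hX_\alpha
\end{array}
\]

To see this, define the \emph{core} of an occurrence to be its entries of ranks $\sigma_1,\ldots,\sigma_m$, or of ranks $\sigma_2,\ldots,\sigma_{m-1}$ in the ascending case. Successive cores lie one above another, and we integrate from the bottom. Each core gives $I^g$. The entries of the first occurrence below its core give $E_{\rm in}$, and those of the last occurrence above its core give $E_{\rm out}$. An overlap of length 1 gives $J_1$.

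In an overlap of length 2, the shared entries are the top of one core and the bottom of the next. Between them lie two independent chains of $j-1$ and $i-1$ entries, which give $cI^h$. One further chain hangs below the lower entry and one above the upper entry. These give the other two factors of $J_2$.

Now introduce an unknown function for the constant 1, and one for each integration in $E_{\rm in}$, $I^g$, $J_1$, $J_2$ and $IE_{\rm out}$. Then \eqref{eq:R} is the Picard iteration for a system
\begin{equation}\label{eq:sys}
Y'=A(x)Y,\qquad Y(0)=\mathbf e_{\rm source},\qquad R(z)=-Y_{\rm sink}(z).
\end{equation}
We regard $A$ as a weighted directed graph. An \emph{entry path} leads from the source to a central path of $g$ vertices, and an \emph{exit path} leads from there to the sink. Each of $-J_1$ and $-J_2$, if non-zero, gives a \emph{return path} from the end of the central path to its start.

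The weight of a cycle is the product of its edge weights. The first return path closes a cycle of length $d$ and weight $-X_\alpha W_\beta$. The second closes one of length $d+h$ and weight $-cX_{\alpha-i}W_{\beta-j}$ in the descending case. In the ascending case it has length $d-1$ and weight $-cX_\alpha W_\beta$.

\subsection{The D-finite cases}

If $\sigma_m=m$ then $\beta=0$, so $A(x)$ is a polynomial matrix independent of $z$. Hence $R$ is D-finite. The case $\sigma_1=1$ follows by reversing and complementing. The remaining case is less expected, since $A$ does depend on $z$.

\begin{thm}\label{thm:solved}
If $\sigma$ is non-overlapping and $\sigma_m=\sigma_1+1$, then
\[\omega_\sigma(z)=1-z+\frac{z^m}{\alpha!\,\beta!}\iint\limits_{0<x<y<1}x^\alpha(1-y)^\beta\exp\Big(-\frac{z^{m-1}}{\alpha!\,\beta!}\int_x^yv^\alpha(1-v)^\beta\,dv\Big)\,dx\,dy,\]
and this function is D-finite.
\end{thm}

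\begin{proof}
The central path is a single vertex, whose equation is $Y'=x^\alpha/\alpha!-X_\alpha W_\beta Y$. With the polynomial $F(x,z)=IX_\alpha W_\beta1$ we get $R(z)=-H(z,z)$, where
\[H(t,z)=\int_0^t\frac{(z-y)^\beta}{\beta!}e^{-F(y,z)}\int_0^y\frac{x^\alpha}{\alpha!}e^{F(x,z)}\,dx\,dy.\]
Rescaling gives the formula. The series $e^{\pm F}$ are D-finite in both variables. D-finite power series are closed under products, primitives and the substitution $t=z$ \citep{Lip}, so $R$ is D-finite.
\end{proof}

For example,
\[\omega_{24153}(z)=1-z+\frac{z^5}{5!}-30\,\frac{z^9}{9!}+4440\,\frac{z^{13}}{13!}-\cdots.\]
The smallest positive zero is approximately $1.00861$, in agreement with the growth constant $0.99146\ldots$ estimated by \citet{BCG}. Only one coefficient in four is non-zero, which may be why 70 terms did not reveal the differential equation.

\subsection{The non-D-finite cases}

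For the rest of Section~\ref{sec:sep}, let $\alpha,\beta\ge1$. The \emph{main cycle} is the one closed by $J_2$ in the ascending case, and by $J_1$ otherwise. Let $n$ be its length, and put $\rho=1+(\alpha+\beta)/n$. We assume the following proposition for now.

\begin{prop}\label{prop:asym}
Let $\zeta^{n+\alpha+\beta}=-1$. As $r\to+\infty$ there is a complete asymptotic expansion
\[R(\zeta r)\sim e^{Q(r)}\,r^{\nu(r)}\,\phi(r).\]
Here, for some integer $q\ge1$, $Q$ is a polynomial in $r^{1/q}$, while $\nu$ and $\phi$ lie in $\C[[r^{-1/q}]]$ and $\phi$ has non-zero constant term. Moreover:
\begin{itemize}
\item[(a)] the leading term of $Q$ is a non-zero algebraic multiple of $\mathrm B(1+\alpha/n,1+\beta/n)\,r^\rho$;
\item[(b)] if $n$ divides $\alpha$ or $\beta$, then $\nu$ is not constant, unless $\sigma$ is non-overlapping with $d=1$.
\end{itemize}
\end{prop}

If $\nu_0$ is the constant term of $\nu$, then $r^\nu$ means $r^{\nu_0}\exp((\nu-\nu_0)\log r)$. It is expanded in powers of $r^{-1/q}$, with coefficients polynomial in $\log r$.

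\begin{proof}[Proof of Theorem~\ref{thm:main} (given Proposition~\ref{prop:asym})]
Suppose that $\sigma$ is in none of the listed cases but that $R$ is D-finite. Since $R$ has rational coefficients, $R(\zeta r)$ satisfies a linear differential equation over $\overline\Q[r]$.

The function $y=e^{-Q}R(\zeta r)$ then satisfies an equation $\sum_{k\le k_0}(p_ky)^{(k)}=0$, in which the $p_k$ are Laurent polynomials in $r^{1/q}$. Integrate this $k_0$ times and insert the expansion $\hat y=r^\nu\phi$. Asymptotic expansions may be integrated term by term, so we obtain a formal identity up to a polynomial of degree less than $k_0$. Differentiating formally shows that $\hat y$ solves the equation for $y$.

Suppose first that $n$ divides $\alpha$ or $\beta$. Formal differentiation with respect to $\log r$ commutes with $d/dr$ and with multiplication by the $p_k$. Hence $(\nu-\nu_0)^k\hat y$ is a solution for every $k\ge0$. By (b) these solutions are linearly independent, which is impossible.

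Otherwise, substitute $e^Q\hat y$ in the equation over $\overline\Q[r]$. Its $k$th derivative is $(Q')^ke^Q\hat y$ to leading order. The terms of highest degree therefore give a non-trivial polynomial equation over $\overline\Q$ for the leading coefficient of $Q$. By (a), $\mathrm B(a,b)$ is algebraic for two positive rationals $a,b\notin\mathbb Z$. But \citet{Sch} proved that $\mathrm B(a,b)$ is transcendental when none of the rationals $a,b,a+b$ is an integer. If $a+b$ is an integer, it is a non-zero algebraic multiple of $\pi$. In both cases we have a contradiction.
\end{proof}

\subsection{The asymptotic expansion}\label{ssec:asym}

For large $z$, the system \eqref{eq:sys} has a turning point at each end of $[0,z]$. We first state a general result which carries a solution away from such a point.

Fix $u_0>0$ and an integer $K\ge1$, and write $\theta=u\partial_u-v\partial_v$. Let $M(u,v)$ be a smooth matrix function on a neighbourhood of $[0,u_0]\times[0,1]$, with
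\[M(u,0)=p(u)M_0,\qquad p(u)>0.\]
Assume that $M_0$ is normal, that 1 is a simple eigenvalue with eigenvector $\mathbf e$, and that the other eigenvalues have real part less than 1. The equation
\begin{equation}\label{eq:formal}
v^K\theta\mathbf g+\Lambda\mathbf g=M\mathbf g,\qquad \Lambda(u,0)=p(u),\quad\mathbf g(u,0)=\mathbf e,
\end{equation}
can be solved order by order in $v$, for a scalar $\Lambda$ and a vector $\mathbf g$ over $\C[[u,v]]$. The solution is unique up to multiplying $\mathbf g$ by a unit $f$, which changes $\Lambda$ by $-v^K\theta\log f$. Since $\theta$ kills $u^kv^k$, the series
\[b(\delta)=\sum_{k\ge0}\delta^k\,[u^kv^{k+K}]\Lambda\]
does not depend on this choice.

\begin{prop}\label{prop:turn}
For small $\delta\ge0$, let $Z(v,\delta)$ solve $-v\,\partial_vZ=v^{-K}M(\delta/v,v)Z$, with $Z(1,\delta)$ smooth in $\delta$. Then as $\delta\to0$,
\[Z(\delta/u_0,\delta)\sim\exp\big(\delta^{-K}a(\delta)\big)\,\delta^{-b(\delta)}\,\mathbf c(\delta),\]
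where $a$ and $\mathbf c$ are formal power series, $a(0)=\int_0^{u_0}u^{K-1}p(u)\,du$, and $\mathbf c(0)=\gamma\mathbf e$ for some $\gamma\in\C$.

If $M(0,v)=M(0,0)+O(v^K)$ and $\gamma=0$, then $Z(v,0)\exp(-p(0)v^{-K}/K)$ is smaller than every power of $v$ as $v\to0$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:asym} (given Proposition~\ref{prop:turn})]
Below, an asterisk denotes a rational exponent whose value does not matter.

\emph{Step 1: balancing the system.} Put $z=\zeta r$, replace $x$ by $zx$ in \eqref{eq:sys}, and write $w=1-x$. Every edge weight is now a constant times $r^*x^*w^*$. The main cycle has weight $P^n$, where
\[P=(\lambda x^\alpha w^\beta)^{1/n}\]
and $\lambda$ is a positive rational multiple of $r^{n\rho}$. Let the other cycle have length $n'$ and weight $\eps P^{n'}$. Up to non-zero constant factors,
\begin{equation}\label{eq:eps}
\eps=rP^{-1}\quad\text{(ascending)},\qquad \eps=r^{-1}x^{-i}w^{-j}P^{-h}\quad\text{(descending)}.
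\end{equation}
Call its return path the \emph{bypass}, and let $L$ be the number of edges in it. For a non-overlapping pattern there is no bypass, and terms involving $\eps$ are omitted.

Substitute $Y=\Delta Z$, where $\Delta$ is diagonal and each entry is a constant times $r^*x^*w^*$. Working along a spanning tree, we can prescribe any edge weights of this form which preserve the weights of the two cycles. Give weight $P$ to the edges of the main cycle, $P\eps^{1/L}$ to those of the bypass, and $1/(xw)$ to the rest. This yields
\begin{equation}\label{eq:bal}
Z'=\Big(PM_0+P\eps^{1/L}M_1+\frac{M_2(x)}{xw}\Big)Z.
\end{equation}
Here $M_0$ and $M_1$ are the adjacency matrices of the main cycle and the bypass. The matrix $M_2$ is real and linear in $x$, with non-negative off-diagonal entries. Thus $M_0$ is a cyclic permutation matrix bordered by zeros. It satisfies our assumptions, with $\mathbf e$ the indicator vector of the main cycle.

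\emph{Step 2: the turning point $x=0$.} Put $\ell=\lambda^{-1/(n+\alpha)}$ and $\xi=x/\ell$. Then $P=\ell^{-1}\xi^{\alpha/n}w^{\beta/n}$. Also $r$ is a constant times $\ell^{-\mu}$, where $\mu=(n+\alpha)/(n+\alpha+\beta)\in(0,1)$. By \eqref{eq:eps}, $\eps$ is a constant times
\[\ell^{1-\mu}\xi^{-\alpha/n}w^*\qquad\text{or}\qquad\ell^{\mu+j-1}\xi^{-i-h\alpha/n}w^*.\]
In both cases $\ell$ has a positive exponent and $\xi$ has a negative one.

For a sufficiently divisible integer $N$, set
\[x=u^N,\quad\xi=v^{-N},\quad\ell=\delta^N,\quad K=N(1+\alpha/n),\quad u_0=2^{-1/N},\]
so that $\delta=uv$. On $\ell\le x\le\frac12$, equation \eqref{eq:bal} takes the form in Proposition~\ref{prop:turn}, with
\[M=Nw^{\beta/n}\big(M_0+\eps^{1/L}M_1\big)+Nv^KM_2/w.\]
Since $\eps^{1/L}$ is smooth and divisible by $uv$, we have $p=Nw^{\beta/n}$ and $M(0,v)=NM_0+O(v^K)$.

We must check the initial data. With $\xi$ as independent variable, the edge weights in \eqref{eq:bal} are $\xi^*w^*$ off the bypass. On the bypass they carry in addition a constant and a positive integer power of $\delta$. Write each entry of $\Delta$ as a constant times $\delta^*\xi^*w^*$, and let $\Delta_0$ be obtained by dropping the powers of $\xi$ and $w$. The system for $\Delta_0^{-1}Y$ has edge weights of the form just described, but with the original non-negative integer exponents of $\xi$ and $w=1-\delta^N\xi$. So its coefficients are polynomials in $\xi$ and $\delta$.

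Divide the solution by a constant times a power of $\delta$, so that $\Delta_0^{-1}Y=\mathbf e_{\rm source}$ at $\xi=0$. Then $Z$ is smooth in $\delta$ at $\xi=1$. For $\delta=0$ and $\xi>0$, its entries are non-negative, and are positive on the main cycle. By \eqref{eq:bal}, the sum $\psi$ of the latter entries satisfies
\[\xi\,\frac{d\psi}{d\xi}\ge\big(\xi^{1+\alpha/n}-C\big)\psi\]
for some constant $C$. Hence $\psi\exp(-Nv^{-K}/K)$ is bounded below by a power of $v$, and $\gamma\ne0$.

\emph{Step 3: joining the two halves.} Let the row vector $\tilde Y$ solve the adjoint system, with $\tilde Y(1)=\mathbf e_{\rm sink}$, and put $\tilde Z=\tilde Y\Delta$. Then $-R=\tilde Z(\frac12)Z(\frac12)$. As a function of $w$, the transpose of $\tilde Z$ satisfies \eqref{eq:bal} for the reversed graph. So Step 2 applies to it, with $(x,\alpha,i)$ and $(w,\beta,j)$ exchanged.

Both leading vectors are non-zero multiples of $\mathbf e$, so their product is non-zero. This gives an expansion of the stated form. The two terms $\delta^{-K}a(0)$ add up to
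\[\int_0^1P\,dx=\lambda^{1/n}\,\mathrm B(1+\alpha/n,1+\beta/n),\]
which proves (a).

\emph{Step 4: the logarithms.} Put $S=v^{-K}\Lambda/(Nx)$. Equation \eqref{eq:formal} says that $\exp(\int S\,dx)\,\mathbf g$ solves \eqref{eq:bal}, and $b/N$ is the coefficient $\Res_0$ of $1/x$ in $S$. Define $\Res_1$ in the same way for the reversed graph, as the coefficient of $1/w$. Then
\begin{equation}\label{eq:nu}
\nu=\text{constant}+n\rho\Big(\frac{\Res_0}{n+\alpha}+\frac{\Res_1}{n+\beta}\Big).
\end{equation}

Normalise one entry of $\mathbf g$ on the main cycle to be 1. With $\eta=\eps^{1/L}$ and $\tau=(xwP)^{-1}$, equation \eqref{eq:formal} reads
\[\tau\,xw\,\mathbf g'+(S/P)\,\mathbf g=(M_0+\eta M_1+\tau M_2)\,\mathbf g.\]
The operator $xw\,d/dx$ preserves each space $\C[x]\eta^k\tau^l$, so we can solve order by order in $\eta$ and $\tau$. Both are divisible by $v$, so by uniqueness this is the solution of \eqref{eq:formal}. Multiplying $\eta$ by an $L$th root of unity can be undone by rescaling the interior vertices of the bypass. Therefore
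\[S=\sum_{k,l\ge0}S_{kl},\qquad S_{kl}=\pi_{kl}(x)\,P\,\eps^k\tau^l,\qquad\pi_{kl}\in\C[x].\]

We need three of these terms. The sum $\chi=\sum_k\pi_{k0}\eps^k$ is an eigenvalue of $M_0+\eta M_1$. The two cycles meet, so $\chi^{-n}+\eps\chi^{-n'}=1$, and
\begin{equation}\label{eq:S10}
S_{10}=\frac{P\eps}{n},\qquad S_{20}=\frac{n+1-2n'}{2n^2}\,P\eps^2.
\end{equation}

The terms $S_{0l}$ come from the system with the bypass deleted. If $\sigma$ is not ascending, one entry $y$ of $Y$ on the main cycle then satisfies $y^{(n)}=P^ny$, because the formal solution vanishes along the entry path. We normalise at this entry. Passing from $Z$ to $Y$ changes only $S_{01}$. For $y=\exp\int S$ we have
\[\frac{y^{(n)}}y=S^n+\binom n2S^{n-2}S'+\binom n3S^{n-3}S''+3\binom n4S^{n-4}S'^2+\cdots.\]
The first correction to $P$ is $-\frac{n-1}2P'/P$. Modulo derivatives, which have no residues, the second is
\begin{equation}\label{eq:S02}
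S_{02}\equiv\frac{n^2-1}{24}\,\frac{(P'/P)'}P=-\frac{n^2-1}{24n}\Big(\frac\alpha{x^2}+\frac\beta{w^2}\Big)\frac1P.
\end{equation}
If $n=1$, then $S_{0l}=0$ for all $l\ge2$. The same formulas hold for the reversed graph.

Now let $n$ divide $\alpha$ or $\beta$, so that $\rho>2$. Each $S_{kl}$ is a power of $r$ times a function of $x$. The term $S_{00}=P$ has no residues, and $S_{01}$ is independent of $r$. We find the highest remaining power of $r$ in \eqref{eq:nu}. Note that for $a_0,a_1>0$ the coefficient of $1/x$ in $x^{-a_0}w^{-a_1}$ at $x=0$ is non-negative, and is positive if $a_0$ is an integer. The same holds at $w=0$. So in each case below the two ends cannot cancel.
\begin{itemize}
\item \emph{Ascending patterns.} Here $S_{10}$ is independent of $x$, and $S_{kl}$ has degree $k-(k+l-1)\rho$ in $r$. For $k+l\ge2$ the largest degree is $2-\rho<0$, attained only by $S_{20}$. As $n'=n+1$, this term is a non-zero multiple of $x^{-\alpha/n}w^{-\beta/n}$.
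\item \emph{Descending patterns with $h=1$ or $n=1$.} Now $S_{kl}$ has degree $\rho(1-l)-k(1+h\rho)$. The highest remaining non-zero term is $S_{10}$, of degree $-1-(h-1)\rho$. It is a multiple of $x^{-i}w^{-j}P^{1-h}$, in which both $x$ and $w$ have negative integer exponents.
\item \emph{Descending patterns with $h,n\ge2$, and non-overlapping patterns with $n\ge2$.} The highest remaining term is $S_{02}$, of degree $-\rho$, and it is given by \eqref{eq:S02}.
\end{itemize}
In every case this term has a non-zero residue at one end at least, so $\nu$ is not constant. This proves (b).
\end{proof}

\subsection{The turning point}

We use formal block diagonalisation, followed by an estimate of the kind introduced by \citet{Lev}. The extra point is to control all derivatives with respect to $\delta$.

\begin{proof}[Proof of Proposition~\ref{prop:turn}]
Change $M$ for $u>u_0$, keeping its form at $v=0$, so that it is defined for all $u\ge0$ and is independent of $u$ for large $u$. In a suitable orthonormal basis, $M_0=\diag(1,M_0')$.

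We look for $G=1+\sum_{k\ge1}v^kG_k(u)$ and $D=pM_0+\sum_{k\ge1}v^kD_k(u)$, with $G_k$ block off-diagonal and $D_k$ block diagonal, such that
\[MG-v^K\theta G=GD.\]
At order $v^k$ this prescribes $p[M_0,G_k]-D_k$ in terms of earlier coefficients. It is uniquely solvable because 1 is not an eigenvalue of $M_0'$. By Borel's lemma we may take $G$ and $D=\diag(\Lambda,D')$ to be smooth and independent of $u$ for large $u$. The equation then holds up to an error which is $O(v^\infty)$ together with all its derivatives. The Taylor series of $\Lambda$ is as in \eqref{eq:formal}.

Choose $v_0$ so small that, for $v\le v_0$, the matrix $G$ is invertible and the Hermitian part of $D'-\Lambda$ is uniformly negative definite. Put
\[\Phi(v,\delta)=\int_v^{v_0}y^{-K-1}\Lambda(\delta/y,y)\,dy,\qquad V=(V_1,V_2)=e^{-\Phi}G^{-1}Z.\]
Then, at fixed $\delta$,
\[-v\,\partial_vV=\big(v^{-K}\diag(0,D'-\Lambda)+E\big)V,\]
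where $E$ and all its derivatives are $O(v^\infty)$. All the following estimates are uniform in $\delta$. Gronwall's inequality shows that $V$ is bounded. The damping in the second block then gives $V_2=O(v^\infty)$, and the first block gives $\partial_vV_1=O(v^\infty)$.

Differentiating the coefficients with respect to $\delta$ at fixed $v$ costs only powers of $1/v$. By induction on $k$, the vector $\partial_\delta^kV$ satisfies the same system with a forcing term which is $O(v^\infty)$. It therefore obeys the same three estimates. It follows that
\[V=(\Gamma(\delta),0)+O(v^\infty)\]
for a smooth function $\Gamma$. At $v=\delta/u_0$, the vector $GV$ thus has a power series expansion in $\delta$. Its constant term is a multiple of $\mathbf e$, and vanishes exactly when $\Gamma(0)=0$.

It remains to expand $\Phi(\delta/u_0,\delta)$. For any $k_0$, Taylor's theorem gives smooth functions $f_k$ and $\tilde f_k$ with
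\[\Lambda=\sum_{k<k_0}u^kf_k(v)+\sum_{k<k_0}u^{k_0}v^k\tilde f_k(u)+O(u^{k_0}v^{k_0}).\]
A term of the first sum contributes $\delta^k\int_{\delta/u_0}^{v_0}y^{-K-k-1}f_k(y)\,dy$. This is $\delta^{-K}$ times a smooth function, minus $([v^{k+K}]f_k)\,\delta^k\log\delta$. A term of the second sum contributes $\delta^{k-K}\int_{\delta/v_0}^{u_0}u^{k_0+K-k-1}\tilde f_k(u)\,du$, which is $\delta^{-K}$ times a smooth function. The remainder contributes $O(\delta^{k_0-K})$. Hence $\Phi\sim\delta^{-K}a(\delta)-b(\delta)\log\delta$. The value of $a(0)$ follows from $\delta^K\Phi=\int_{\delta/v_0}^{u_0}u^{K-1}\Lambda(u,\delta/u)\,du$.

Finally, suppose that $M(0,v)=M(0,0)+O(v^K)$. Then $G_k(0)=D_k(0)=0$ for $1\le k<K$, so $\Phi(v,0)=p(0)v^{-K}/K+O(|\log v|)$. If also $\Gamma(0)=0$, then $V(v,0)=O(v^\infty)$, which gives the last assertion.
\end{proof}

\section{Consecutive patterns of length 5}\label{sec:five}

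We number the classes as in \citet{BCG}. Table~\ref{tab} lists the nine classes decided in this paper.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Class&Pattern&Is $\omega_\sigma$ D-finite?&Theorem\\\hline
5.III&21534&no&\ref{thm:main}\\
5.IV&24153&yes&\ref{thm:solved}\\
5.VIII&15423&no&\ref{thm:VIII}\\
5.IX&21354&no&\ref{thm:main}\\
5.X&21453&no&\ref{thm:main}\\
5.XVII&21543&no&\ref{thm:main}\\
5.XVIII&14325&no&\ref{thm:XVIII}\\
5.XXIII&15243&no&\ref{thm:XXIII}\\
5.XXIV&14253&no&\ref{thm:XXIII}\\\hline
\end{tabular}
\caption{The newly decided classes of length 5.}\label{tab}
\end{table}

The four patterns in the table which are not separated all begin with 1. Write
\[\omega_\sigma(z)=1-\sum_{n\ge1}t_n\frac{z^n}{n!},\qquad U(s)=\sum_{n\ge1}t_ns^{-n}.\]
The $t_n$ are integers, and $t_1=1$. The series $U$ is D-finite if and only if $\omega_\sigma$ is. It may diverge, so we treat it as a formal series.

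Call a cluster \emph{irreducible} if successive marked occurrences always share at least two entries. Any cluster consists of an irreducible one followed by a remainder, with one entry in common. The remainder is a cluster or a single entry, of length $n'$ say. When $\sigma_1=1$, the common entry is the least entry of the remainder. If the irreducible part has $j$ entries above it, the two parts can be merged in $\binom{n'+j-1}j$ ways. Hence
\begin{equation}\label{eq:U}
U=\frac1s+\sum(-1)^ks^{-i}\,\frac{(-\partial_s)^jU}{j!},
\end{equation}
where the sum runs over irreducible clusters, with $k$ marked occurrences, $i$ entries below the last entry and $j$ above it.

\subsection{Class 5.VIII and its generalisation to length $m$}

\begin{thm}\label{thm:VIII}
Let $\sigma=1m\sigma_3\ldots\sigma_m$ have no overlap of length 3 or more, and suppose that $\sigma_m=\sigma_{m-1}+1\le m-2$. Then $\omega_\sigma$ is not D-finite.
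\end{thm}

Put $a=\sigma_{m-1}-1\ge1$ and $b=m-\sigma_m\ge2$. For each $k$ there is exactly one irreducible $k$-cluster, and it has $i=ak+1$ and $j=bk$. This is the content of the recurrence in \citet[Section 2.3]{BCG}. By Taylor's formula, \eqref{eq:U} becomes
\begin{equation}\label{eq:corr}
(s+1)U(s)=1+\frac1b\sum_{v^b=-s^{-a}}U(s-v).
\end{equation}

Let $L$ be a linear differential operator whose coefficients are convergent Laurent series in $1/s$. It has a basis of formal solutions, each of which is $e^{Q}$ times a series in powers and logarithms. The \emph{exponential part} $Q$ is a polynomial in a root of $s$, without constant term. We use the following theorem of \citet{Ram}. If $\sum u_ns^{-n}$ is a divergent solution of $L$, then for the degree $\kappa$ of some non-zero exponential part,
\[0<\limsup_{n\to\infty}\big(|u_n|/n!^{1/\kappa}\big)^{1/n}<\infty.\]

\begin{proof}[Proof of Theorem~\ref{thm:VIII}]
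Suppose that $U$ is D-finite. Let $L$ be an operator of least order, with convergent coefficients, which annihilates $U$. Put $\kappa_0=1+a/b$.

\emph{The exponential parts of $L$ have degree at most $\kappa_0$.} Write the arguments of $U$ in \eqref{eq:corr} as $\varphi_l=s-\gamma_ls^{-a/b}$, where $\gamma_0=0$ and $\gamma_1,\ldots,\gamma_b$ are the $b$th roots of $-1$. Put $s=r^b$. The powers $1,r,\ldots,r^{b-1}$ form a basis of the Laurent series in $1/r$ over those in $1/\varphi_l$, both for formal and for convergent series. So the minimal operator of $U\circ\varphi_l$, over convergent series in $1/r$, is just $L$ after the change of variable.

Fix $l\ge1$. By \eqref{eq:corr}, this operator is a right factor of the least common left multiple of the minimal operators of the other terms. Hence, if $Q\neq0$ is an exponential part of $L$, then $Q\circ\varphi_l$ agrees in all positive powers of $s$ with $\tilde Q\circ\varphi_{l'}$, for some exponential part $\tilde Q$ and some $l'\ne l$.

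Suppose that $Q$ has leading term $qs^\kappa$ with $\kappa>\kappa_0$. Then $Q\circ\varphi_l-Q$ has leading term $\eta_ls^{\kappa-\kappa_0}$, where $\eta_l=-\kappa q\gamma_l$. Consider the exponential parts which agree with $Q$ above degree $\kappa-\kappa_0$, and let $\mathcal E$ be the finite set of their coefficients of $s^{\kappa-\kappa_0}$. We have shown that
\[\mathcal E+\eta_l\subseteq\bigcup_{l'\ne l}(\mathcal E+\eta_{l'})\qquad(1\le l\le b).\]
This is impossible, since the points of $\mathcal E+\eta_l$ furthest in the direction of $\eta_l$ lie in none of the other sets.

\emph{The series $U$ converges.} For $n\ge2$, \eqref{eq:U} gives $t_n=\sum_{k\ge1}(-1)^k\binom{n'+bk-1}{bk}t_{n'}$, where $n'=n-(a+b)k-1\ge1$. Comparing geometric means,
\[\binom{n'+bk-1}{bk}\le\frac1{(bk)!}\Big(\frac{(n-1)!}{n'!}\Big)^{1/\kappa_0}.\]
For any $\eps>0$, the numbers $\tau_n=|t_n|\,\eps^{-n}n!^{-1/\kappa_0}$ therefore satisfy
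\[\tau_n\le n^{-1/\kappa_0}\sum_{k\ge1}\frac{\eps^{-(a+b)k-1}}{(bk)!}\,\max_{n'<n}\tau_{n'},\]
and so are bounded. Thus $(|t_n|/n!^{1/\kappa})^{1/n}\to0$ for every $0<\kappa\le\kappa_0$. By Ramis's theorem, $U$ converges.

\emph{No convergent solution exists.} Let $|s|>t_0$ be the domain of convergence. If $t_0=0$ then $U$, having integer coefficients, is a non-zero polynomial in $1/s$. At a point with $s^{a+b}=-1$, exactly one term of \eqref{eq:corr} then has a pole, namely the term with $v=s$. So $t_0>0$, and $U$ has a singularity $t_0\xi$ with $|\xi|=1$.

For $t\ge t_0$ we solve $s-v=t\xi$ by setting $v=t\xi y$ and $s=t\xi(1+y)$, where
\[y^b(1+y)^a=-(t\xi)^{-a-b}.\]
Let $\psi\in[-\pi,\pi]$ be an argument of the right-hand side. For large $t$, choose the small root $y$ with $b\arg y+a\arg(1+y)=\psi$, and follow it as $t$ decreases. The two arguments have the same sign, so $|\arg y|<\pi/b\le\pi/2$ throughout. In particular the root stays simple, as $b/y+a/(1+y)\ne0$.

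The other arguments of $U$ in \eqref{eq:corr} are $t\xi(1+y)$ and $t\xi(1+(1-\zeta)y)$, where $\zeta^b=1$ and $\zeta\ne1$. Since $|\arg(1-\zeta)|\le\pi/2-\pi/b$, they all have modulus greater than $t$. So \eqref{eq:corr} continues $U$ analytically to $t_0\xi$, a contradiction.
\end{proof}

\subsection{Classes 5.XXIII and 5.XXIV}

\begin{thm}\label{thm:XXIII}
Neither $\omega_{15243}$ nor $\omega_{14253}$ is D-finite.
\end{thm}

Both patterns have overlaps of lengths 1 and 3 only. Write an irreducible $k$-cluster as $a_1b_1a_2\ldots b_{k+1}a_{k+2}$. For 15243 it is unique, with $i=j=k+1$.

For 14253, both the $a_l$ and the $b_l$ increase, and $a_{l+2}<b_l$. If $j\ge2$ of the $b_l$ lie above $a_{k+2}$, then the others form a ballot sequence with $a_3,\ldots,a_{k+1}$. There are $[y^{k+1-j}]\mathcal C(y)^{j-1}$ such sequences, where $\mathcal C=1+y\mathcal C^2$ is the Catalan series, and $i=2k+2-j$.

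Take $C=1$ for the first pattern and $C=\mathcal C(-s^{-2})$ for the second. Then \eqref{eq:U} reads $U=1/s-C^{-1}\sum_{j\ge2}(C/s)^jU^{(j)}/j!$, that is,
\[U(s+C/s)=(1-C)U+(C/s)(1+U').\]
Put $\varphi(r)=r+1/r$ for 15243 and $\varphi(r)=r-1/r$ for 14253, and let $V=U\circ\varphi$. Substitute $s=r$ in the first case, and $s=\varphi(r)$, $C=1-r^{-2}$ in the second. We obtain, respectively,
\begin{equation}\label{eq:two}
U'=rV-1\qquad\text{and}\qquad V'+\frac{\varphi'}rV=\varphi'\,(rU-1).
\end{equation}
The first of these equations is due to \citet{BCG}.

\begin{proof}[Proof of Theorem~\ref{thm:XXIII}]
Suppose that $U$ is D-finite. For a D-finite formal series $F$, let $L_F$ be its minimal operator over the rational functions. Call a point of $\C$ \emph{good} for $F$ if all local solutions of $L_F$ are holomorphic there, and \emph{bad} otherwise. There are finitely many bad points.

If $\varphi(r)$ is good for $U$, then $r$ is good for $V$. Also, by \eqref{eq:two}, a point $r\ne0$ with $\varphi'(r)\ne0$ is good for $U$ if and only if it is good for $V$. Here we use the fact that a monic first-order equation with holomorphic data has only holomorphic solutions. So if such a point $r$ is bad for $U$, then so is $\varphi(r)$. The critical values of $\varphi$ are $\pm2$ or $\pm2\sqrt{-1}$, and their orbits increase strictly in modulus. Hence both critical values are good for $U$.

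Next, $L_V$ has the same order as $L_U$. If not, there is a relation of lower order among the derivatives of $U(s)$ over $\C(r)=\C(s,\sqrt{s^2\mp4})$, where $s=\varphi(r)$. It can be written as $F_1=\sqrt{s^2\mp4}\,F_2$, with $F_1$ and $F_2$ non-zero $\C(s)$-linear combinations of derivatives of $U$. The solutions of $L_{F_1}$ and $L_{F_2}$ are meromorphic at the critical values, yet they differ by the factor $\sqrt{s^2\mp4}$. This is impossible. So the solutions of $L_V$ are exactly the functions $y\circ\varphi$ with $L_Uy=0$.

It follows that both preimages of a bad point of $U$ are bad for $V$, and hence for $U$. The preimages are distinct and the bad set is finite, so it is empty. Thus every solution $y$ of $L_U$ is entire.

Finally, $V$ is a $\C(r)$-linear combination of 1 and the derivatives of $U$. For 15243 this is immediate. For 14253, the kernel of $\partial_r+\varphi'/r$ is spanned by $r^{-1}e^{1/(2r^2)}$. Unlike every $y\circ\varphi$, this function is not invariant under $r\mapsto-1/r$. So $\partial_r+\varphi'/r$ and $L_V$ have no common right factor, and B\'ezout's identity applied to \eqref{eq:two} proves the claim.

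Hence every $y\circ\varphi$ is meromorphic at $r=0$. Since $\varphi(0)=\infty$, every $y$ is a polynomial. Then some derivative of $U$ vanishes, which is false because $t_1=1$.
\end{proof}

\subsection{Class 5.XVIII}

\begin{thm}\label{thm:XVIII}
For the pattern 14325,
\begin{equation}\label{eq:ric}
U=\frac{s-\varrho}{s^2-(s+1)\varrho},\qquad\text{where}\qquad2\,\frac{d\varrho}{ds}=1+s^2\varrho-s\varrho^2
\end{equation}
and $\varrho=-s^{-2}+5s^{-5}-\cdots$. The function $\omega_{14325}$ is not D-finite.
\end{thm}

\begin{proof}
An irreducible $k$-cluster has the form $a_0b_0c_0a_1b_1c_1\ldots a_kb_k$, with
\[a_l<a_{l+1}<c_l<b_l<b_{l+1}\qquad(0\le l<k).\]
Its last entry is the largest. If there are $e_k$ such clusters, then \eqref{eq:U} gives $U=1/s+AU$, where $A=\sum_{k\ge1}(-1)^ke_ks^{-3k-1}$.

Fix $a_0=-x\le0$, and integrate $(-1)^ke^{-sb_k}$ over all real values of the other entries which satisfy these inequalities and $b_0>0$. Let $\chi(x)\in\Q[x][[1/s]]$ be the sum of these integrals over $k\ge0$. Then $\chi(0)=1/s+A$. Define $f(x)$ in the same way, but with $b_0=0$ fixed. By translation invariance,
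\[\chi(x)=\int_0^\infty e^{-sy}f(x+y)\,dy,\qquad f(x)=1-\int_0^xy\,\chi(y)\,dy,\]
where in the second formula $y=b_0-a_1$ is the room available for $c_0$. With primes denoting $\partial_x$, we get $s\chi-\chi'=f$ and
\[\chi''-s\chi'-x\chi=0.\]

Thus $e^{-sx/2}\chi$ satisfies Airy's equation in the variable $x+s^2/4$, and $\partial_s-\frac s2\partial_x$ maps solutions of that equation to solutions. Hence $\tilde\chi=\partial_s\chi-\frac s2\chi'-\frac x2\chi$ satisfies the same equation as $\chi$. Their Wronskian $\mathcal W$ satisfies $\mathcal W'=s\mathcal W$, which in $\Q[x]((1/s))$ forces $\mathcal W=0$.

For $\varrho=\chi'/\chi$ this says that $2\partial_s\varrho=1+s\varrho'$, while the equation for $\chi$ gives $\varrho'=x+s\varrho-\varrho^2$. Now set $x=0$. Since $f(0)=1$ we have $\chi(0)=1/(s-\varrho)$, and \eqref{eq:ric} follows.

Write $\varrho=\sum_{k\ge1}(-1)^k\varrho_ks^{1-3k}$. Then
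\[\varrho_1=1,\qquad\varrho_{k+1}=(6k-2)\varrho_k+\sum_{l=1}^k\varrho_l\varrho_{k+1-l}.\]
So $\varrho$ diverges, and is transcendental over $\C(s)$. By \eqref{eq:ric}, each derivative of $U$ is a rational function of $\varrho$ over $\C(s)$. The function $U$ has a simple pole at $\varrho=s^2/(s+1)$, and this value does not satisfy the Riccati equation. Hence $U^{(l)}$ has a pole of order exactly $l+1$ there. The derivatives of $U$ are therefore linearly independent over $\C(s)$.
\end{proof}

\section{Conclusion}

We have determined exactly which separated patterns have D-finite $\omega_\sigma$. This covers all non-overlapping patterns, and shows that D-finiteness fails for more than 47\% of all patterns of any large length. The solvable cases include a new infinite family, whose member 24153 contradicts the conjecture of \citet{BCG}.

Of the twenty-five classes of length 5, nine are now known to be D-finite and nine are known not to be. We have not decided the classes of 14523, 23514, 25413, 15324, 13524, 25314 and 24513. For these we have neither a finite system like \eqref{eq:sys} nor a functional equation of the kinds used in Section~\ref{sec:five}. Our negative results concern linear differential equations only, and do not exclude algebraic ones.

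\end{document}
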